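\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sd}{\mathbb S^{d-1}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\w}{\operatorname{W}}
\newcommand{\sw}{\operatorname{SW}}
\newcommand{\SJ}{\operatorname{SJ}}
\newcommand{\supp}{\operatorname{supp}}

\title{A short proof of the central limit theorem for the\\ empirical sliced Wasserstein distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sliced Wasserstein distance compares multivariate distributions through their projections on lines. Rodr\'iguez-V\'itores, del Barrio and Loubes proved a central limit theorem for its empirical version, for $p>1$ and measures whose support may be unbounded. We give a short, self-contained proof of their theorem. An exact identity writes the estimation error as a weighted integral of centered binomial variables, and dominated convergence linearizes this integral in $L^2$. The argument does not use the Efron--Stein inequality, the stability of optimal transport potentials, or quantile processes. It also shows that the bias is negligible. The theorem can therefore be centered at the population cost for all measures with connected support and a finite moment of some order greater than $2p$, with no assumption on densities.
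\end{abstract}

\section{Introduction}

Optimal transport is now a common way of comparing distributions in statistics and machine learning, with uses ranging from image processing to the assessment of fairness \cite{PC19,BGL19}. For $p>1$ and probabilities $P,Q$ on $\R^d$ with finite $p$-th moments, the \textit{$p$-Wasserstein distance} is given by
\[
\w_p^p(P,Q)=\min_{\pi\in\Pi(P,Q)}\int\|x-y\|^p\,d\pi(x,y),
\]
where $\Pi(P,Q)$ is the set of couplings of $P$ and $Q$. In practice one or both measures are replaced by empirical measures $P_n,Q_m$. The empirical cost has Gaussian fluctuations around its mean under mild conditions \cite{BL19,BGL24}. In high dimension, however, this mean approaches the population cost slowly \cite{FG15}, so such limit theorems do not give confidence intervals.

The \textit{sliced Wasserstein distance} \cite{BRPP15} avoids this obstacle by working on the line. If $P^\theta$ is the image of $P$ under $x\mapsto\langle\theta,x\rangle$ and $\sigma$ is the uniform probability on the sphere $\Sd$, it is defined by
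\[
\sw_p^p(P,Q)=\int_{\Sd}\w_p^p(P^\theta,Q^\theta)\,d\sigma(\theta).
\]
The main theorem of Rodr\'iguez-V\'itores, del Barrio and Loubes \cite[Theorem 3.3]{RBL25} states that
\begin{equation}\label{eq:intro}
\sqrt n\Bigl(\sw_p^p(P_n,Q)-\E\sw_p^p(P_n,Q)\Bigr)\rightsquigarrow N(0,v_{P,Q}^2),
\end{equation}
together with a two-sample version. It assumes that $P$ and $Q$ have finite moments of some order $r>2p$, and that $P$ is absolutely continuous with a support whose boundary is Lebesgue-null and whose interior is connected. Under further conditions on the projected densities, they replace the expectation by $\sw_p^p(P,Q)$ \cite[Theorem 4.2 and Corollary 4.3]{RBL25}. This paper derives both conclusions from one elementary estimate.

\subsection*{Related work}

Limit laws for $\sw_p^p$ with $p>1$ were first obtained through the functional delta method, for trimmed distances or compactly supported measures \cite{MBW22,XN22,GKRS24,HMWM24}. The proof in \cite{RBL25} follows the Efron--Stein method of \cite{BL19,BGL19,BGL24}. It needs the empirical transport potentials to converge and to be uniformly integrable simultaneously in all directions, and it builds on the uniqueness and stability theorems of \cite{BGL24}. The bias is treated separately, through limit theorems for weighted quantile processes. The survey \cite{BGLR25} presents the one-dimensional theory in the same two stages. We know of no other proof of \eqref{eq:intro} in this generality. Under moments of order $r>2p$, the expected absolute error is known to be $O(n^{-1/2})$ \cite{SH23,Tra26}, but this bound does not show that the bias is $o(n^{-1/2})$.

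Our method comes from the theory of $L$-statistics. Stigler \cite{Sti74} proved their asymptotic normality for score functions that are continuous almost everywhere with respect to the quantile function. Boos \cite{Boo79} linearized them by writing the error as an integral of $F_n-F$ against a difference quotient, and then applying dominated convergence. We follow Boos's scheme, with a score that is unbounded, depends on the point of integration and, for two samples, is random. The identity in Lemma \ref{lem:identity} is elementary and we do not claim it as new. A version for finitely supported measures appears in a proof in \cite{BCM17}, as does the splitting we use for two samples; see also \cite[Section 2]{BoL19} for expressions of $\w_p$ through distribution functions. Integrals of $\sqrt{F(1-F)}$ play a role similar to ours in the case $p=1$ \cite{BGM99,GKRS24,XH22}. Finally, Proposition \ref{prop:potential} is an instance of the familiar principle that the potential is the first variation of the cost \cite[Section 7.2]{San15}.

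\subsection*{Contributions}

We prove \cite[Theorem 3.3]{RBL25} in full as Theorem \ref{thm:clt}: one and two samples, the same expression for the variance, and convergence in $\w_2$. Section \ref{sec:cdf} writes the error as an integral over pairs $(\theta,s)$ of a direction and a threshold. The integrand is a centered binomial variable times a weight, and the weight converges almost surely. In Section \ref{sec:clt} we replace the weight by its limit, using Minkowski's inequality and dominated convergence. What remains is a sum of i.i.d.\ variables. The direction is just one more variable of integration, so different directions never have to be compared, and no one-dimensional limit theorem for transport costs is quoted.

We bound the second moment of the remainder, and not only its variance, so the bias needs no separate argument. Corollary \ref{cor:population} thus gives the population-centered result of \cite[Corollary 4.3]{RBL25} with all conditions on densities removed. The bias statement \cite[Theorem 4.2]{RBL25} also covers some measures with only $2p$ moments, and we recover it in Proposition \ref{prop:critical}. All proofs are in the appendix. The results of \cite{RBL25} on Monte Carlo slicing and variance estimation are not revisited.

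\subsection*{Notation}

We fix $p>1$ and write $h(z)=|z|^p$, so that $h'(z)=p\operatorname{sgn}(z)|z|^{p-1}$ is continuous, odd and increasing. For a probability $\nu$ we put $M_r(\nu)=(\int\|y\|^r d\nu)^{1/r}$, and $\mathcal P_r(\R^d)$ is the set of probabilities with $M_r(\nu)<\infty$. The empirical measures $P_n$ and $Q_m$ are built from independent i.i.d.\ sequences $X_1,X_2,\ldots\sim P$ and $Y_1,Y_2,\ldots\sim Q$. We set $Q_\infty=Q$. The distribution functions of $P^\theta,P_n^\theta,Q^\theta,Q_m^\theta$ are $F_\theta,F_{\theta,n},G_\theta,G_{\theta,m}$. Quantile functions are left-continuous, so $G^{-1}(u)\le s$ if and only if $u\le G(s)$. This equivalence makes all the integrands below jointly measurable. For a random variable $Z$, $\|Z\|_q=(\E|Z|^q)^{1/q}$, and $\rightsquigarrow$ denotes weak convergence. Constants $C$ may change from line to line, but never depend on $n,m,\theta$ or $s$.

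\section{Transport costs and distribution functions}\label{sec:cdf}

This section first describes how a one-dimensional cost changes when one marginal is perturbed. It then applies the description to the projected empirical measures.

\subsection{Preliminaries}

We use two standard facts about optimal transport \cite[Theorems 2.18 and 1.3]{Vil03}. If $\mu,\nu\in\mathcal P_p(\R)$ have distribution functions $F,G$, then
\begin{equation}\label{eq:standard}
\w_p^p(\mu,\nu)=\int_0^1h\bigl(F^{-1}(u)-G^{-1}(u)\bigr)\,du
=\max_{\phi\in L^1(\mu)}\Bigl(\int\phi\,d\mu+\int\phi^c\,d\nu\Bigr),
\end{equation}
where $\phi^c(y)=\inf_z\{h(z-y)-\phi(z)\}$. Any maximizer $\phi$ is called an \textit{optimal transport potential} from $\mu$ to $\nu$. Potentials will be needed only to match our limiting variance with that of \cite{RBL25}.

For $s\in\R$, $t\in(0,1)$ and $t'\in[0,1]$, define the mean value
\[
A_\nu(s;t,t')=\frac1{t'-t}\int_t^{t'}h'\bigl(G^{-1}(u)-s\bigr)\,du,
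\qquad A_\nu(s;t,t)=h'\bigl(G^{-1}(t)-s\bigr).
\]

\begin{lemma}\label{lem:identity}
Let $\mu,\tilde\mu,\nu\in\mathcal P_p(\R)$ have distribution functions $F,\tilde F,G$, with $\supp\tilde\mu\subset\supp\mu$. Then
\[
\w_p^p(\tilde\mu,\nu)-\w_p^p(\mu,\nu)=\int_{\{0<F<1\}}\bigl(\tilde F(s)-F(s)\bigr)\,A_\nu\bigl(s;F(s),\tilde F(s)\bigr)\,ds,
\]
and the $L^1$ norm of the integrand is at most $\w_p^p(\tilde\mu,\nu)+\w_p^p(\mu,\nu)$.
\end{lemma}

The next lemma bounds the weight $A_\nu$ uniformly in $t'$, and finds its limit as $t'\to t$.

\begin{lemma}\label{lem:weight}
Let $r\ge2p$, $\nu\in\mathcal P_r(\R)$, $s\in\R$ and $t\in(0,1)$.
\begin{enumerate}[label=(\roman*)]
\item For every $t'\in[0,1]$, with $C$ depending only on $p$,
\[
|A_\nu(s;t,t')|\le C\Bigl(|s|^{p-1}+M_r(\nu)^{p-1}\bigl(t(1-t)\bigr)^{-(p-1)/r}\Bigr).
\]
\item If $G^{-1}$ is continuous at $t$, $t_n\to t$, and $\nu_n\in\mathcal P_p(\R)$ converge weakly to $\nu$, then $A_{\nu_n}(s;t,t_n)\to A_\nu(s;t,t)$.
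\end{enumerate}
\end{lemma}

\subsection{Passage to the sliced setting}\label{sec:sliced}

We say that $P$ has \textit{connected projections} if $\supp P^\theta$ is an interval for $\sigma$-almost every $\theta$. This holds whenever $\supp P$ is connected, because $\supp P^\theta$ is the closure of the projection of $\supp P$. In particular it holds under the hypotheses of \cite{RBL25}. There the connected set $\operatorname{int}(\supp P)$ has probability one, so its closure is $\supp P$.

Let $r\ge2p$ and $P,Q\in\mathcal P_r(\R^d)$, where $P$ has connected projections. To treat one and two samples together, let either $m=\infty$ or $m=m(n)\to\infty$. Put
\[
I_\theta=\{s:0<F_\theta(s)<1\},\qquad D=\{(\theta,s):s\in I_\theta\},\qquad d\rho=ds\,d\sigma(\theta),
\]
and define the following functions of $(\theta,s)\in D$:
\begin{align*}
Z_n&=\sqrt n\bigl(F_{\theta,n}(s)-F_\theta(s)\bigr), & w&=F_\theta(s)\bigl(1-F_\theta(s)\bigr),\\
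A_n&=A_{Q_m^\theta}\bigl(s;F_\theta(s),F_{\theta,n}(s)\bigr), & g&=h'\bigl(G_\theta^{-1}(F_\theta(s))-s\bigr).
\end{align*}
Thus $Z_n$ is a rescaled binomial variable with mean $0$ and variance $w$. Almost surely every $X_i$ lies in $\supp P$, and Lemma \ref{lem:identity} then gives
\begin{equation}\label{eq:rep}
\sqrt n\Bigl(\sw_p^p(P_n,Q_m)-\sw_p^p(P,Q_m)\Bigr)=\int_D Z_nA_n\,d\rho .
\end{equation}
We record three properties of the integrand.

\medskip\noindent
\textit{Convergence.} If $\supp P^\theta$ is an interval, $F_\theta$ is injective on $I_\theta$. The monotone function $G_\theta^{-1}$ is then continuous at $F_\theta(s)$ for all but countably many $s\in I_\theta$. Almost surely, $F_{\theta,n}(s)\to F_\theta(s)$ and $Q_m^\theta\rightsquigarrow Q^\theta$. By Lemma \ref{lem:weight}(ii),
\begin{equation}\label{eq:limit}
A_n\to g\quad\text{almost surely, for $\rho$-almost every }(\theta,s)\in D.
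\end{equation}

\noindent
\textit{Envelope.} Put $b=|s|^{p-1}+w^{-(p-1)/r}$ and $K_m=C(1+M_r(Q_m))^{p-1}$. Projections do not increase $M_r$, and $\E M_r(Q_m)^r=M_r(Q)^r$. By Lemma \ref{lem:weight}(i),
\begin{equation}\label{eq:envelope}
|A_n|\le K_m\,b,\qquad |g|\le K_\infty\,b,\qquad \sup_m\|K_m\|_{r/(p-1)}<\infty.
\end{equation}
Note that $r/(p-1)>2$, and that $K_m$ is independent of $Z_n$.

\medskip\noindent
\textit{Integrability.} Markov's inequality gives $w\le\mathbb P(\|X_1\|\ge|s|)\le C(1+|s|)^{-r}$. Since $(p-1)/r<1/2$, it follows that
\begin{equation}\label{eq:integrable}
\sqrt w\,b=|s|^{p-1}w^{1/2}+w^{1/2-(p-1)/r}\le C(1+|s|)^{p-1-r/2}.
\end{equation}
The right-hand side is integrable over $\R$ when $r>2p$.

\section{Central limit theorem around the expected cost}\label{sec:clt}

In this section $r>2p$, $P,Q\in\mathcal P_r(\R^d)$, and $P$ has connected projections. Proposition \ref{prop:linear} reduces the empirical cost to an average of i.i.d.\ variables, and Proposition \ref{prop:potential} computes their variance.

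\subsection{Linearization in $L^2$}

Define
\[
\xi^\theta(z)=\int_{I_\theta}\bigl(\ind_{\{z\le s\}}-F_\theta(s)\bigr)\,g(\theta,s)\,ds,
\qquad
\xi_{P,Q}(x)=\int_{\Sd}\xi^\theta(\langle\theta,x\rangle)\,d\sigma(\theta).
\]
By Minkowski's integral inequality, \eqref{eq:envelope} and \eqref{eq:integrable}, these integrals converge absolutely almost everywhere, and
\begin{equation}\label{eq:xi}
\|\xi^\theta\|_{L^2(P^\theta)}\le\int_{I_\theta}\sqrt w\,|g|\,ds\le C .
\end{equation}
Hence $\xi_{P,Q}\in L^2(P)$. Both $\xi^\theta$ and $\xi_{P,Q}$ have mean zero by Fubini's theorem, and
\begin{equation}\label{eq:Ln}
\int_DZ_n\,g\,d\rho=\frac1{\sqrt n}\sum_{i=1}^n\xi_{P,Q}(X_i).
\end{equation}

\begin{proposition}\label{prop:linear}
If $m=\infty$ or $m=m(n)\to\infty$, then
\[
\Bigl\|\sqrt n\Bigl(\sw_p^p(P_n,Q_m)-\sw_p^p(P,Q_m)\Bigr)-\frac1{\sqrt n}\sum_{i=1}^n\xi_{P,Q}(X_i)\Bigr\|_2\longrightarrow0 .
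\]
\end{proposition}

\subsection{The limiting variance}

For each $\theta$, let $\phi^\theta$ be any optimal transport potential from $P^\theta$ to $Q^\theta$. As in \cite{RBL25}, put
\[
v_{P,Q}^2=\int_{\Sd}\int_{\Sd}\operatorname{Cov}\bigl(\phi^\theta(\langle\theta,X_1\rangle),\phi^\eta(\langle\eta,X_1\rangle)\bigr)\,d\sigma(\theta)\,d\sigma(\eta).
\]

\begin{proposition}\label{prop:potential}
If $\supp P^\theta$ is an interval, then $\phi^\theta-\int\phi^\theta dP^\theta=\xi^\theta$ holds $P^\theta$-almost everywhere. Consequently $v_{P,Q}^2$ is well defined, does not depend on the choice of potentials, and equals $\E\,\xi_{P,Q}(X_1)^2<\infty$.
\end{proposition}

\subsection{The limit theorem}

The following statement contains \cite[Theorem 3.3]{RBL25}, which corresponds to $r=2p(1+\gamma)$ with $\gamma>0$.

\begin{theorem}\label{thm:clt}
Let $p>1$, $r>2p$ and $P,Q\in\mathcal P_r(\R^d)$, and suppose that $P$ has connected projections.
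\begin{itemize}
\item[(a)] $\sqrt n\bigl(\sw_p^p(P_n,Q)-\E\sw_p^p(P_n,Q)\bigr)\rightsquigarrow N(0,v_{P,Q}^2)$.
\item[(b)] If $Q$ also has connected projections, $m=m(n)\to\infty$ and $\frac n{n+m}\to\lambda\in[0,1]$, then
\[
\sqrt{\frac{nm}{n+m}}\Bigl(\sw_p^p(P_n,Q_m)-\E\sw_p^p(P_n,Q_m)\Bigr)\rightsquigarrow N\bigl(0,(1-\lambda)v_{P,Q}^2+\lambda v_{Q,P}^2\bigr).
\]
\end{itemize}
In both cases the laws also converge in $\w_2$.
\end{theorem}

Connectedness cannot simply be omitted. If $d=1$ and $P=Q$ is uniform on $\{0,1\}$, then $\sw_p^p(P_n,Q)=|P_n(\{0\})-1/2|$, whose fluctuations are not asymptotically Gaussian.

\section{Centering at the population cost}\label{sec:bias}

The linear term in Proposition \ref{prop:linear} has mean zero. The proof of Theorem \ref{thm:clt} therefore also shows that the bias is negligible.

\begin{corollary}\label{cor:population}
Under the hypotheses of parts (a) and (b) of Theorem \ref{thm:clt}, respectively,
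\begin{align}
\sqrt n\bigl(\E\sw_p^p(P_n,Q)-\sw_p^p(P,Q)\bigr)&\to0,\label{eq:bias1}\\
\sqrt{\tfrac{nm}{n+m}}\bigl(\E\sw_p^p(P_n,Q_m)-\sw_p^p(P,Q)\bigr)&\to0.\label{eq:bias2}
\end{align}
All conclusions of Theorem \ref{thm:clt} remain true with the expectations replaced by $\sw_p^p(P,Q)$.
\end{corollary}

In \cite[Corollary 4.3]{RBL25}, this centering requires, in addition to the hypotheses for \eqref{eq:intro}, that the densities $f_\theta$ of $P^\theta$ satisfy
\[
\SJ_\alpha(P)=\int_{\Sd}\int_0^1\frac{(t(1-t))^{\alpha/2}}{f_\theta(F_\theta^{-1}(t))^\alpha}\,dt\,d\sigma(\theta)<\infty
\]
for some $\alpha>1$. It also requires moment conditions tied to $\alpha$, and that $f_\theta\circ F_\theta^{-1}$ be positive, continuous, and monotone near $0$ and $1$. Corollary \ref{cor:population} needs none of these. For example, it applies when $d=1$ and $P$ has a density proportional to $e^{-1/|s|}$ on $[-1,1]$, although then $\SJ_\alpha(P)=\infty$ for every $\alpha>1$.

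Taken on its own, the bias statement \cite[Theorem 4.2]{RBL25} allows $r=2p$, where \eqref{eq:integrable} no longer gives an integrable bound. The representation \eqref{eq:rep} handles this case too. As usual for the functional $\SJ_\alpha$ (see \cite[Section 5]{BoL19}), positivity of the density is understood to hold across the whole interval $I_\theta$, so that the support has no gaps. The next result is not used in Theorem \ref{thm:clt} or Corollary \ref{cor:population}.

\begin{proposition}\label{prop:critical}
Let $P,Q\in\mathcal P_{2p}(\R^d)$, and let $\alpha,\beta>1$ satisfy $1/\alpha+1/\beta=1$. Suppose that, for $\sigma$-almost every $\theta$, $P^\theta$ has a density that is positive almost everywhere on $I_\theta$, and that $\SJ_\alpha(P)<\infty$. Suppose that $Q$, and also $P$ if $p>2$, has a finite moment of order $\beta(p-1)$. Then \eqref{eq:bias1} holds. If the hypotheses also hold with $P$ and $Q$ exchanged, possibly with other exponents, then \eqref{eq:bias2} holds whenever $m=m(n)\to\infty$.
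\end{proposition}

\section*{Conclusion}

When the sliced cost is written through distribution functions, its fluctuations and its bias are controlled by the same dominated convergence argument. Connectedness gives the pointwise limit of the integrand, and a moment of order greater than $2p$ gives the dominating function. This proves the central limit theorem of \cite{RBL25} and shows that its hypotheses already allow centering at the population cost.

Two cases remain outside this argument. When $P=Q$ we have $g=0$ and the limit is degenerate, so a different normalization is needed. When only $2p$ moments are finite, we control the bias only under the additional hypotheses of Proposition \ref{prop:critical}. At that order the worst-case error of the empirical cost is known to carry a logarithmic factor \cite{Tra26}.

\appendix
\section*{APPENDIX}

Appendices \ref{app:cdf} and \ref{app:clt} complete the proof of Theorem \ref{thm:clt} and Corollary \ref{cor:population}. Appendix \ref{app:bias} concerns only the case of $2p$ moments.

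\section{Proofs of Section \ref{sec:cdf}}\label{app:cdf}

\subsection{Proof of Lemma \ref{lem:identity}}

For real $x,\tilde x,y$, the fundamental theorem of calculus gives
\[
h(\tilde x-y)-h(x-y)=\int_\R\bigl(\ind_{\{\tilde x\le s\}}-\ind_{\{x\le s\}}\bigr)\,h'(y-s)\,ds,
\]
and the integrand has $L^1$ norm at most $h(\tilde x-y)+h(x-y)$. Take $x=F^{-1}(u)$, $\tilde x=\tilde F^{-1}(u)$ and $y=G^{-1}(u)$. The difference of indicators becomes $\ind_{\{u\le\tilde F(s)\}}-\ind_{\{u\le F(s)\}}$. Integrating over $u\in(0,1)$ and using \eqref{eq:standard} and Fubini's theorem, we obtain the asserted $L^1$ bound and
\[
\w_p^p(\tilde\mu,\nu)-\w_p^p(\mu,\nu)=\int_\R\int_{F(s)}^{\tilde F(s)}h'\bigl(G^{-1}(u)-s\bigr)\,du\,ds .
\]
Since $\supp\tilde\mu\subset\supp\mu$, we have $\tilde F=F$ outside $\{0<F<1\}$, except possibly at the left endpoint of $\supp\mu$. \qed

\subsection{Proof of Lemma \ref{lem:weight}}

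(i) Put $a=(p-1)/r<1/2$. By monotonicity, $|G^{-1}|\ge|G^{-1}(u)|$ on at least one of the intervals $(0,u]$ and $[u,1)$. Hence $\min(u,1-u)\,|G^{-1}(u)|^r\le M_r(\nu)^r$, and so
\[
\bigl|h'(G^{-1}(u)-s)\bigr|\le C\Bigl(|s|^{p-1}+M_r(\nu)^{p-1}\bigl(u^{-a}+(1-u)^{-a}\bigr)\Bigr).
\]
The mean of the decreasing function $u^{-a}$ between $t$ and $t'$ is largest for $t'=0$, where it equals $t^{-a}/(1-a)\le2t^{-a}$. Symmetrically, the mean of $(1-u)^{-a}$ is at most $2(1-t)^{-a}$. Both bounds are at most $2(t(1-t))^{-a}$.

\medskip\noindent
(ii) Let $G_n$ be the distribution function of $\nu_n$, and choose continuity points $t_-<t<t_+$ of $G^{-1}$. For large $n$ we have $t_n\in[t_-,t_+]$, so by monotonicity
\[
h'\bigl(G_n^{-1}(t_-)-s\bigr)\le A_{\nu_n}(s;t,t_n)\le h'\bigl(G_n^{-1}(t_+)-s\bigr).
\]
Weak convergence gives $G_n^{-1}(t_\pm)\to G^{-1}(t_\pm)$. Let $n\to\infty$, and then $t_\pm\to t$. \qed

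\section{Proofs of Section \ref{sec:clt}}\label{app:clt}

\subsection{Proof of Proposition \ref{prop:linear}}

By \eqref{eq:rep}, \eqref{eq:Ln} and Minkowski's integral inequality, the norm in the statement is at most
\[
\int_D\bigl\|Z_n(A_n-g)\bigr\|_2\,d\rho .
\]
We apply dominated convergence to this integral. By \eqref{eq:envelope} and the independence of $Z_n$ and $K_m$,
\[
\bigl\|Z_n(A_n-g)\bigr\|_2\le b\,\|Z_n\|_2\,\|K_m+K_\infty\|_2\le C\sqrt w\,b,
\]
which is $\rho$-integrable by \eqref{eq:integrable}. Now fix $(\theta,s)$ at which \eqref{eq:limit} holds. H\"older's inequality gives
\[
\bigl\|Z_n(A_n-g)\bigr\|_2\le\|Z_n\|_{2p}\,\|A_n-g\|_{2p/(p-1)} .
\]
The first factor is bounded, by Hoeffding's inequality $\mathbb P(|Z_n|>x)\le2e^{-2x^2}$. The second tends to zero, because $A_n-g\to0$ almost surely and, by \eqref{eq:envelope}, is bounded in $L^{r/(p-1)}$ with $r>2p$. \qed

\subsection{Proof of Proposition \ref{prop:potential}}

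Write $\mu=P^\theta$, $\nu=Q^\theta$, $\phi=\phi^\theta$ and $\Delta_z(s)=\ind_{\{z\le s\}}-F_\theta(s)$. Since $\int|\Delta_z(s)|\,d\mu(z)\le\sqrt w$, the bound \eqref{eq:integrable} shows that $\int_{I_\theta}|\Delta_z|\,b\,ds<\infty$ for $\mu$-almost every $z$. Fix such a $z$ in $\supp\mu$ with $\phi(z)$ finite, and let $\mu_\varepsilon=(1-\varepsilon)\mu+\varepsilon\delta_z$ for $0<\varepsilon<1$. In the dual problem \eqref{eq:standard}, $\phi$ is optimal for $(\mu,\nu)$ and admissible for $(\mu_\varepsilon,\nu)$. Together with Lemma \ref{lem:identity}, this gives
\[
\phi(z)-\int\phi\,d\mu\le\frac{\w_p^p(\mu_\varepsilon,\nu)-\w_p^p(\mu,\nu)}{\varepsilon}
=\int_{I_\theta}\Delta_z(s)\,A_\nu\bigl(s;F_\theta(s),F_\theta(s)+\varepsilon\Delta_z(s)\bigr)\,ds .
\]
By Lemma \ref{lem:weight}, the factor $A_\nu$ is bounded by $K_\infty b$ and, as in \eqref{eq:limit}, tends to $g$ for almost every $s$ as $\varepsilon\to0$. Dominated convergence yields $\phi(z)-\int\phi\,d\mu\le\xi^\theta(z)$. Both sides have $\mu$-mean zero, so they are equal $\mu$-almost everywhere.

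The covariance in the definition of $v_{P,Q}^2$ thus equals $\E[\xi^\theta(\langle\theta,X_1\rangle)\,\xi^\eta(\langle\eta,X_1\rangle)]$ for almost every $(\theta,\eta)$. By \eqref{eq:xi}, Fubini's theorem applies and gives $v_{P,Q}^2=\E\,\xi_{P,Q}(X_1)^2$. \qed

\subsection{Proof of Theorem \ref{thm:clt} and Corollary \ref{cor:population}}

Put
\[
T_n=\sqrt n\bigl(\sw_p^p(P_n,Q)-\sw_p^p(P,Q)\bigr),\qquad L_n=\frac1{\sqrt n}\sum_{i=1}^n\xi_{P,Q}(X_i).
\]
By the classical central limit theorem and Proposition \ref{prop:potential}, $L_n\rightsquigarrow N(0,v_{P,Q}^2)$. Second moments converge as well, so the convergence holds in $\w_2$ \cite[Theorem 7.12]{Vil03}. Proposition \ref{prop:linear} with $m=\infty$ gives $\|T_n-L_n\|_2\to0$. Since $\E L_n=0$, it follows that $\E T_n\to0$, which is \eqref{eq:bias1}. Hence the laws of both $T_n$ and $T_n-\E T_n$ converge in $\w_2$ to $N(0,v_{P,Q}^2)$.

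\medskip\noindent
\textit{Two-sample setting.} Write
\begin{equation}\label{eq:split}
\begin{split}
\sw_p^p(P_n,Q_m)-\sw_p^p(P,Q)={}&\bigl[\sw_p^p(P_n,Q_m)-\sw_p^p(P,Q_m)\bigr]\\
&+\bigl[\sw_p^p(Q_m,P)-\sw_p^p(Q,P)\bigr].
\end{split}
\end{equation}
Apply Proposition \ref{prop:linear} to the first bracket. Apply its one-sample case, with $P$ and $Q$ exchanged, to the second. After multiplication by $\sqrt{nm/(n+m)}$, the left-hand side of \eqref{eq:split} differs from
\[
\sqrt{\frac m{n+m}}\;\frac1{\sqrt n}\sum_{i=1}^n\xi_{P,Q}(X_i)+\sqrt{\frac n{n+m}}\;\frac1{\sqrt m}\sum_{j=1}^m\xi_{Q,P}(Y_j)
\]
by a term that tends to zero in $L^2$. The two sums are independent and centered. The displayed variable therefore converges to $N(0,(1-\lambda)v_{P,Q}^2+\lambda v_{Q,P}^2)$, weakly and with second moments. The conclusion follows as for one sample. \qed

\section{Proofs of Section \ref{sec:bias}}\label{app:bias}

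\subsection{Proof of Proposition \ref{prop:critical}}

The hypotheses imply that $P$ has connected projections, so Section \ref{sec:sliced} applies with $r=2p$. Let $m=\infty$ or $m=m(n)\to\infty$. Put $e_n=\E[Z_nA_n]/\sqrt w$, and consider the probability $d\kappa=f_\theta(s)\,d\rho$ on $D$. Take expectations in \eqref{eq:rep}; the $L^1$ bound in Lemma \ref{lem:identity} justifies the use of Fubini's theorem. This gives
\begin{equation}\label{eq:pairing}
\sqrt n\,\E\bigl(\sw_p^p(P_n,Q_m)-\sw_p^p(P,Q_m)\bigr)=\int_De_n\,\frac{\sqrt w}{f_\theta}\,d\kappa,
\qquad\int_D\Bigl(\frac{\sqrt w}{f_\theta}\Bigr)^\alpha d\kappa=\SJ_\alpha(P)<\infty.
\end{equation}
A sequence that is bounded in $L^\beta(\kappa)$, $\beta>1$, and tends to zero almost everywhere tends to zero weakly in $L^\beta(\kappa)$. To show that the first integral vanishes in the limit, it is thus enough to check these two properties for $e_n$.

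Since $\E Z_n=0$, subtracting a deterministic quantity from $A_n$ does not change $e_n$. Subtracting $g$ gives $|e_n|\le\|A_n-g\|_2$. This tends to zero almost everywhere by \eqref{eq:limit} and \eqref{eq:envelope}, because $2p/(p-1)>2$.

For the bound in $L^\beta$ we subtract $h'(-s)$ instead. We have
\[
|h'(y-s)-h'(-s)|\le C\bigl(|y|^{p-1}+\ind_{\{p>2\}}|s|^{p-1}\bigr),
\]
since $h'$ is $(p-1)$-H\"older when $p\le2$. Define
\[
H_{\theta,m}(t)=\sup_{t'\in[0,1],\,t'\ne t}\ \frac1{t'-t}\int_t^{t'}|G_{\theta,m}^{-1}(u)|^{p-1}\,du .
\]
This function is independent of $Z_n$, and $\E|Z_n|\le\sqrt w$. Therefore
\[
|e_n|\le C\bigl(\E H_{\theta,m}(F_\theta(s))+\ind_{\{p>2\}}|s|^{p-1}\bigr).
\]
The Hardy--Littlewood maximal inequality \cite[Chapter I, Theorem 1]{Ste70} states that the maximal function of $k\in L^\beta$, $\beta>1$, has $L^\beta$ norm at most $C_\beta\|k\|_{L^\beta}$. Here it gives
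\[
\E\int_0^1H_{\theta,m}(t)^\beta\,dt\le C\,\E\int|y|^{\beta(p-1)}\,dQ_m^\theta(y)\le C\int\|y\|^{\beta(p-1)}\,dQ(y).
\]
Under $\kappa$ and given $\theta$, the variable $s$ has law $P^\theta$ and $F_\theta(s)$ is uniform on $(0,1)$. Jensen's inequality and the moment hypotheses now show that $e_n$ is bounded in $L^\beta(\kappa)$. Hence the first integral in \eqref{eq:pairing} tends to zero, and the case $m=\infty$ is \eqref{eq:bias1}.

\medskip\noindent
\textit{Two-sample setting.} Take expectations in \eqref{eq:split}. We have just shown that the first bracket contributes $o(n^{-1/2})$. The second contributes $o(m^{-1/2})$, by \eqref{eq:bias1} with $P$ and $Q$ exchanged. This proves \eqref{eq:bias2}. \qed

\end{document}
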